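\documentclass[envcountsame,11pt]{llncs}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dz}{\mathcal{D}^{\rightarrow}_{\A}}
\newcommand{\Dn}{\mathcal{D}^{\leftrightarrow}_{\A}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\CN}{\mathit{CN}}
\newcommand{\NT}{\mathit{NT}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\dr}{\mathit{dr}}

\begin{document}

\title{One Potential Suffices for\\ One-Counter Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the central theorem of Br\'azdil, Bro\v{z}ek,
Etessami, Ku\v{c}era and Wojtczak on one-counter Markov decision processes
(OC-MDPs). It concerns the maximal probability that the counter has
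$\liminf$ equal to $-\infty$. This probability is rational, it is attained by
a deterministic strategy that looks only at the control state, and both are
computable in polynomial time.

The proof adds a potential to the counter, chosen to minimize the total
negative drift. The moves whose drift remains non-positive then lie on cycles
of such moves. This single property exhibits a set of states such that the
objective is equivalent to reaching it. We also derive the same authors' two
algorithms for almost-sure termination.
\end{abstract}

\section{Introduction}

A one-counter Markov decision process (OC-MDP) is a finite graph whose edges
add $-1$, $0$ or $1$ to an unbounded counter. In some states the next edge is
drawn at random, and in the others a controller picks it. Such processes model
controlled queues and repeated gambles. Their algorithmic theory was founded by
Br\'azdil, Bro\v{z}ek, Etessami, Ku\v{c}era and Wojtczak~\cite{BBEKW}, and it
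rests on one theorem, about driving the counter below every bound.

The long-run average change of the counter does not settle this question. A
fair random walk and a counter that alternates between $0$ and $1$ both have
average change zero, yet only the first is unbounded below. A controller may
have many behaviors of both kinds available, on overlapping sets of states.
Telling them apart accounts for much of the work in the existing proofs. We
show that a suitable change of coordinates separates them everywhere at once.

We reprove the following results of~\cite{BBEKW}. The first is the main
theorem, and the other two are derived from it.
\begin{enumerate}
\item For OC-MDPs without boundary, where the counter ranges over all integers,
  consider the probability that its $\liminf$ is $-\infty$
  (Theorem~\ref{thm:main}).
  \begin{enumerate}
  \item The optimal probability is rational and computable in polynomial time.
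  \item One counter-oblivious, memoryless, deterministic (CMD) strategy is
    optimal everywhere, and it is computable in polynomial time.
  \end{enumerate}
\item For OC-MDPs with boundary, it is decidable in polynomial time whether the
  optimal probability of hitting counter value $0$ is $1$. One CMD strategy
  achieves probability $1$ wherever this is the case (Theorem~\ref{thm:nt}).
\item The configurations from which counter value $0$ can almost surely be hit
  in a selected set of states form a regular set, computable in exponential
  time together with a strategy (Theorem~\ref{thm:st}).
\end{enumerate}
We do not revisit the lower bounds of~\cite{BBEKW} or its remarks on solvency
games.

The proof of the main theorem consists of the three lemmas of
Section~\ref{sec:without}. From outside it needs linear programming,
reachability in finite MDPs, and textbook facts about supermartingales. It uses
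no theory of mean payoff or of random walks, no general theorem on memoryless
strategies, and no decomposition into end components. It never modifies the
given process and never constructs a strategy with memory.

\smallskip\noindent
{\bf Related work.}
The original proof~\cite{BBEKW} obtains memoryless optimal strategies from a
theorem of Gimbert~\cite{Gimbert}. To compute one, it builds a larger MDP with
two bounded counters in its states, solves a sequence of mean-payoff problems
there, and removes the memory from the resulting strategy by random-walk
arguments. A second proof, which allows counter updates written in binary, is
due to Baier, Bertrand, Dubslaff, Gburek and Sankur~\cite{BBDGS}. It classifies
end components using optimal mean payoffs, and it repeatedly flattens
components whose cycles all have weight zero by a ``spider construction''. Our
proof of the main theorem also covers binary updates.

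The techniques closest to ours are the following. Br\'azdil, Bro\v{z}ek,
Etessami and Ku\v{c}era~\cite{BBEK}, extending~\cite{BKK}, turn the counter into
a submartingale by adding a potential obtained from a linear program. They prove
an exponential bound of the form~(\ref{eq:sandwich}) below. However, they take
Theorem~\ref{thm:main} as given, and they first pass to a larger process with
strictly positive drift. Ajdar\'ow and Ku\v{c}era~\cite{AK}, following
Zuleger~\cite{Zuleger}, study strongly connected MDPs with counters through
potentials that make as many drift inequalities strict as possible. We select
our potential by the same principle, which goes back to the strict
complementarity theorem of Goldman and Tucker~\cite{GT}. The two martingale
arguments we use are classical in the study of gambler's ruin. What is new, to
our knowledge, is the use of the objective function in
Lemma~\ref{lem:potential}. It gives one potential for the whole process,
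whatever the signs of the mean payoffs in its parts, and this potential
certifies both the upper and the lower bound on the value.

\section{Basic definitions}

\begin{definition}
An {\bf OC-MDP} $\A$ has a finite set $Q$ of \emph{states}, split into
controlled and probabilistic ones, a set of \emph{positive rules}
$\delta^{>0}\subseteq Q\times\{-1,0,1\}\times Q$, and a set of \emph{zero rules}
$\delta^{=0}\subseteq Q\times\{0,1\}\times Q$. Rules of both kinds leave every
state. For each kind, a probabilistic state carries a positive rational
distribution on the rules that leave it.
\end{definition}

\noindent
A \emph{configuration} $p(i)$ consists of a state and a counter value, and a
rule $(p,d,q)$ takes it to $q(i+d)$. In the MDP \emph{without boundary}, $\Dn$,
the counter is any integer and only positive rules are used. In the MDP
\emph{with boundary}, $\Dz$, the counter is non-negative, and zero rules replace
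positive rules when it is $0$. A \emph{strategy} chooses the rule at controlled
states, possibly at random and depending on the whole history. The \emph{value}
$\Val^O$ of a measurable set of runs $O$ at a configuration is the supremum,
over strategies, of the probability of $O$. A strategy attaining it is
\emph{optimal} there.

To treat both kinds of states alike we speak of \emph{moves}. At a controlled
state, each outgoing positive rule is a move, taken with probability $1$. A
probabilistic state has a single move, its distribution on positive rules. We
write $a(t)$ for the probability of rule $t$ in move $a$, and say that $a$
\emph{contains} $t$ if $a(t)>0$. Under any strategy and after any history, the
next rule is drawn from a mixture of the moves at the current state. A
\emph{selector} fixes one move at each state. A \emph{CMD strategy} is one that
follows a selector whenever positive rules apply.

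In $\Dn$ the initial counter value is immaterial. We write $\Prb^\sigma_p$ for
the law of the run from state $p$ under strategy $\sigma$, $X_n$ for the state
after $n$ steps, and $S_n$ for the total change of the counter in those steps.

We use that a rational linear program with a finite optimum has an optimal
solution computable in polynomial time~\cite{Schrijver}, and two further
standard facts.

\begin{fact}[{\cite[Section~10.6.1]{BK}}]\label{fact:reach}
In a finite MDP with rational probabilities, the maximal probabilities of
reaching a given set are rational, and one memoryless deterministic strategy
attains them from all vertices. The probabilities and the strategy are
computable in polynomial time.
\end{fact}

\begin{fact}[{\cite[Chapter~4]{Durrett}}]\label{fact:mart}
A supermartingale stopped at a stopping time is a supermartingale. A
supermartingale bounded below by a constant converges almost surely to a finite
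limit. A non-negative supermartingale with $Z_0=1$ satisfies
$\Prb(\sup_n Z_n\ge\lambda)\le1/\lambda$ for all $\lambda>0$.
\end{fact}

\section{OC-MDPs Without Boundary}\label{sec:without}

\begin{definition}
The objective $\CN$ (``cover negative'') is the set of runs of $\Dn$ with
$\inf_n S_n=-\infty$, or equivalently $\liminf_n S_n=-\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
For every OC-MDP, the values $\Val^{\CN}(p)$, $p\in Q$, are rational, and some
CMD strategy is $\CN$-optimal at all configurations. The values and such a
strategy are computable in polynomial time.
\end{theorem}

\noindent
We first compute a potential and read off from it a set of states $G$. We then
show that $\CN$ can be ensured inside $G$, and that it is almost surely violated
by runs avoiding $G$. This reduces the theorem to Fact~\ref{fact:reach}.

\subsection{Choosing a Potential}

For a \emph{potential} $h:Q\to\mathbb{R}$, define the \emph{increment} of a rule
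$t=(p,d,q)$ and the \emph{drift} of a move $a$ by
\[
  \Delta_h(t)=d+h(q)-h(p),\qquad\qquad
  \dr_h(a)=\sum_t a(t)\,\Delta_h(t).
\]
Call $a$ \emph{low} for $h$ if $\dr_h(a)\le0$. Let $H_h$ be the directed
multigraph on $Q$ whose edges are the rules contained in low moves.

\begin{lemma}\label{lem:potential}
One can compute in polynomial time a rational potential $h$ such that every edge
of $H_h$ lies on a cycle of $H_h$.
\end{lemma}

\begin{proof}
Call $h$ \emph{minimal} if it minimizes the total negative drift
$\sum_a\max\{0,-\dr_h(a)\}$. As $\dr_h(a)$ is affine in $h$, the minimal
potentials are given by the optimal solutions $(h,y)$ of the linear program
\[
  \text{minimize }\sum_a y_a\qquad\text{subject to}\qquad
  y_a\ge0,\quad y_a+\dr_h(a)\ge0\quad\text{for all moves }a,
\]
which is feasible and bounded. In an optimal solution the slack $y_a+\dr_h(a)$
equals $\max\{0,\dr_h(a)\}$, so it is positive exactly when $a$ is not low. For
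each $a$, compute an optimal solution that maximizes the minimum of $1$ and this
slack; this is again a linear program. The average of these solutions is
optimal, and it has every slack positive that is positive in some optimal
solution. So we obtain a minimal $h$ such that
\begin{equation}\label{eq:strict}
  \text{a move that is low for $h$ is low for every minimal potential.}
\end{equation}

Suppose that an edge $t=(p,d,q)$ of $H_h$, contained in the low move $a$, lies
on no cycle. Let $U$ be the set of states reachable from $q$ in $H_h$, so that
$q\in U$ and $p\notin U$. Obtain $h'$ from $h$ by adding $\varepsilon>0$ on $U$.
No edge of $H_h$ leaves $U$, so none has its increment decreased, while the
increment of $t$ grows. Hence no low move has its drift decreased, and
$\dr_{h'}(a)>\dr_h(a)$. For small $\varepsilon$, all other moves keep a positive
drift. Thus no term of the total negative drift increases, and $h'$ is minimal.
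If $\dr_h(a)<0$, the term of $a$ strictly decreases, contradicting the
minimality of $h$. If $\dr_h(a)=0$, then $a$ is not low for $h'$,
contradicting~(\ref{eq:strict}).
\qed
\end{proof}

\subsection{Reduction to Reachability}

Fix this $h$ and write $H=H_h$. A \emph{loss} is an edge of $H$ with negative
increment. Let
\[
  G=\{\,p\in Q\mid \text{some path in $H$ starts at $p$ and ends with a loss}\,\}.
\]
By Lemma~\ref{lem:potential}, no edge of $H$ leaves $G$: from its endpoint one
can return to its source, and then go on to a loss. The sum of the increments in
the first $n$ steps of a run is
\[
  M_n=S_n+h(X_n)-h(X_0),
\]
so $|M_n-S_n|\le c$, where $c=\max h-\min h$.

\begin{lemma}\label{lem:inside}
One can compute in polynomial time a selector $g$ on $G$ under which a run from
any state of $G$ stays in $G$ and satisfies $\CN$ almost surely.
\end{lemma}

\begin{proof}
For $p\in G$, take a shortest path in $H$ that starts at $p$ and ends with a
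loss, and let $g(p)$ be the move containing its first edge. These moves are low.
So the run stays in $G$, and $M_n$ is a supermartingale with bounded increments.

Let $x>0$ be the least probability of a rule in a move. With probability at
least $x$, a step takes a loss or shortens the distance to one. So after any
history a loss occurs within $|Q|$ steps with probability at least $x^{|Q|}$.
Almost surely, therefore, infinitely many losses occur, and $M_n$ does not
converge.

For $k\in\mathbb{N}$, stop $M_n$ when it first falls below $-k$. The stopped
process is bounded below, so it converges almost surely by Fact~\ref{fact:mart}.
Hence it is almost surely stopped. As $k$ is arbitrary, almost surely
$\inf_n M_n=-\infty$, and so $\inf_n S_n=-\infty$.
\qed
\end{proof}

\begin{lemma}\label{lem:outside}
There is $\theta>0$ such that for every strategy $\sigma$, state $p$ and
$k\ge0$,
\[
  \Prb^\sigma_p\bigl(\text{$G$ is never visited and }
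     \inf\nolimits_n S_n\le-k\bigr)\ \le\ e^{\theta(c-k)}.
\]
\end{lemma}

\begin{proof}
For a move $a$ at a state outside $G$, put
$\varphi_a(\theta)=\sum_t a(t)\,e^{-\theta\Delta_h(t)}$. If $a$ is low, it
contains no loss, so its increments are non-negative and $\varphi_a(\theta)\le1$
for all $\theta>0$. Otherwise $\varphi_a(0)=1$ and
$\varphi_a'(0)=-\dr_h(a)<0$, so $\varphi_a(\theta)\le1$ for all small
$\theta>0$. Fix a $\theta>0$ that works for all these finitely many moves.

Let $\nu\le\infty$ be the time of the first visit to $G$. Under every strategy,
$Z_n=\exp(-\theta M_{\min\{n,\nu\}})$ is then a non-negative supermartingale
with $Z_0=1$. On the event in question $\sup_n Z_n\ge e^{\theta(k-c)}$, and
Fact~\ref{fact:mart} gives the bound.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Forget the counter and put an auxiliary vertex on each positive rule. This gives
a finite MDP that has, from a given start, the same histories and strategies as
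$\Dn$. By Fact~\ref{fact:reach}, we can compute in polynomial time the maximal
probabilities $\rho(p)$ of reaching $G$, which are rational, and a selector
attaining them. Let $f$ agree with this selector outside $G$ and with $g$ on
$G$.

Under $f$, the run from $p$ reaches $G$ with probability $\rho(p)$, and then it
satisfies $\CN$ almost surely by Lemma~\ref{lem:inside}. Together with
Lemma~\ref{lem:outside}, this gives for every $k\ge0$
\begin{equation}\label{eq:sandwich}
  \rho(p)\ \le\ \Prb^f_p(\CN)\ \le\ \Val^{\CN}(p)\ \le\
  \sup_\sigma\Prb^\sigma_p\bigl(\inf\nolimits_n S_n\le-k\bigr)\ \le\
  \rho(p)+e^{\theta(c-k)}.
\end{equation}
Letting $k\to\infty$ shows that $\Prb^f_p(\CN)=\Val^{\CN}(p)=\rho(p)$.
\qed
\end{proof}

\noindent
Nothing in this section used $|d|\le1$, so the proof applies as it stands to
integer updates written in binary. Negating the updates gives the same result
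for the objective $\limsup_n S_n=\infty$.

\section{OC-MDPs with Boundary}\label{sec:with}

\begin{definition}
The objective $\NT$ (``non-selective termination'') is the set of runs of $\Dz$
that visit $Q\times\{0\}$. For $F\subseteq Q$, the objective $\ST$ (``selective
termination'') is the set of runs of $\Dz$ that visit $F\times\{0\}$.
\end{definition}

\begin{theorem}\label{thm:nt}
Given an OC-MDP and a configuration, it is decidable in polynomial time whether
its $\NT$-value is $1$. One can compute in polynomial time a CMD strategy that
terminates almost surely from every configuration of value $1$. In particular,
value $1$ is always attained.
\end{theorem}

\noindent
Let $W=\{p\mid\Val^{\CN}(p)=1\}$ and $V_i=\{p\mid\Val^{\NT}(p(i))=1\}$.
Termination from $p(i)$ is the event $\inf_n S_n\le-i$. So
$Q=V_0\supseteq V_1\supseteq\cdots$, and by~(\ref{eq:sandwich}) the intersection
of this chain is $W$. Choose $\eta_i\in(0,1]$ with
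$\Val^{\NT}(q(i))\le1-\eta_i$ for all $q\notin V_i$. The next argument is used
in~\cite{BKNW} for expected termination times.

\begin{lemma}\label{lem:chain}
$V_i=W$ for all $i\ge|Q|$.
\end{lemma}

\begin{proof}
Consider the event that the counter drops below its initial value, and that the
state is in $V_i$ when it first does so. A strategy giving this event
probability $x$ terminates from $p(i+1)$ with probability at most
$1-\eta_i(1-x)$. It can also be continued so as to terminate with probability at
least $x-\varepsilon$, for any $\varepsilon>0$. Hence $p\in V_{i+1}$ if and only
if this event has value $1$ at $p$. So $V_{i+1}$ depends only on the set $V_i$,
and the chain is constant from its first repetition on. It can shrink at most
$|Q|$ times.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nt}]
Let $f$ be the selector of Theorem~\ref{thm:main}. From $W$ it ensures $\CN$,
and hence termination from any counter value. It never leaves $W$, because $\CN$
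does not depend on finite prefixes.

Let $\B$ be the finite MDP on the configurations with counter at most $|Q|$, in
which those with counter $0$ or $|Q|$ are made absorbing. Let $T$ consist of its
configurations with counter $0$ or with state in $W$. Compute by
Fact~\ref{fact:reach} a memoryless deterministic strategy $\tau$ that is optimal
for reaching $T$. For $i\le|Q|$ we claim that
\begin{equation}\label{eq:finite}
  p\in V_i\quad\Longleftrightarrow\quad
  \text{$\tau$ reaches $T$ from $p(i)$ almost surely.}
\end{equation}
For ``$\Leftarrow$'', follow $\tau$ and switch to $f$ in $W$. For
``$\Rightarrow$'', a run that misses $T$ in $\B$ either never terminates or
arrives at some $q(|Q|)$ with $q\notin W=V_{|Q|}$. So if $\tau$ succeeds with
probability $x$, then $\Val^{\NT}(p(i))\le1-\eta_{|Q|}(1-x)$. By
Lemma~\ref{lem:chain} and~(\ref{eq:finite}), the decision problem is in
polynomial time.

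For $p\notin W$ let $m(p)<|Q|$ be the largest $i$ with $p\in V_i$. As
in~\cite{BBEKW}, let the selector $f^*$ agree with $f$ on $W$, and at
$p\notin W$ take the move of $\tau$ at $p(m(p))$, or any move if $m(p)=0$. Then
$f^*$ terminates almost surely from $T$ and from every configuration with state
in $W$. The remaining configurations of value $1$ form the finite set
$Y=\{p(i)\mid p\notin W,\ 1\le i\le m(p)\}$. Call $m(p)-i$ the \emph{margin} of
$p(i)$.

Suppose that $f^*$ can take the rule $(p,d,q)$ at $p(i)\in Y$. Then $\tau$ can
go from $p(m(p))$ to $q(m(p)+d)$, and it still reaches $T$ almost surely from
there. By~(\ref{eq:finite}), either $q\in W$ or $m(q)\ge m(p)+d$. So each step
of $f^*$ from $Y$ enters $T$, or stays in $Y$ without decreasing the margin.

Since $Y$ is finite, it now suffices to show that $T$ is reachable under $f^*$
from every configuration of $Y$. If not, pick a counterexample of maximal margin
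$s$. All configurations reachable from it are counterexamples too, so they have
margin exactly $s$. Adding $s$ to their counters gives a non-empty set of
configurations $q(m(q))\in Y$ that is closed under $f^*$. On this set $\tau$
agrees with $f^*$, so $\tau$ never leaves it and never reaches $T$. This
contradicts~(\ref{eq:finite}).
\qed
\end{proof}

We turn to selective termination. A memoryless deterministic strategy is
\emph{counter-regular} if a finite automaton, given $p$ and reading $i$ in
unary, determines its choice at $p(i)$. Automata recognize sets of
configurations in the same way.

\begin{theorem}\label{thm:st}
Let $R$ be the set of configurations from which some strategy satisfies $\ST$
almost surely. An automaton recognizing $R$, and a counter-regular strategy that
satisfies $\ST$ almost surely from all of $R$, are computable in exponential
time.
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:st}. The periodicity of $R$ and the shape of
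the strategy are ideas of~\cite{BBEKW}. A deletion procedure replaces their
enumeration of candidate columns and their four-color algorithm.

\appendix

\section{Proof of Theorem~\ref{thm:st}}\label{app:st}

Call $F\times\{0\}$ the \emph{target}, and define moves at counter $0$ from the
zero rules as before. A set $C$ of configurations is \emph{$L$-periodic} if
$p(i)\in C\Leftrightarrow p(i+L)\in C$ for all $p$ and all $i\ge L$. Such a set
is a union of some of the following $2L|Q|$ \emph{classes}: the singletons
$\{p(i)\}$ with $i<L$, and the sets $\{p(i+kL)\mid k\ge0\}$ with $L\le i<2L$.

\paragraph{Periodicity.}
Let $R_i=\{p\mid p(i)\in R\}$. Then $p\in R_{i+1}$ if and only if some strategy
from $p$ almost surely lowers the counter by one and is in $R_i$ when it first
does so. So $R_{i+1}$ depends only on the set $R_i$. We have $R_j=R_{j+\ell}$
for some $j\ge0$ and $\ell\ge1$ with $j+\ell\le2^{|Q|}$. Hence $R$ is
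$L$-periodic, where $L\le2^{|Q|}$ is the multiple of $\ell$ in $(j,j+\ell]$.

For a given $L$ we shall compute, in time polynomial in $L$ and the size of
$\A$, an $L$-periodic set $C\subseteq R$ and a counter-regular strategy that
wins almost surely from $C$. If $R$ is $L$-periodic, we shall have $C=R$. This
suffices: try all $L\le2^{|Q|}$ and keep the largest set. An $L$-periodic and an
$L'$-periodic set can be compared on the counter values below $2LL'$.

\paragraph{The procedure.}
Given an $L$-periodic $C$, call a move at a configuration of $C$ \emph{safe} if
all its outcomes lie in $C$. A path is safe if it uses only rules of safe moves.
For $i>L$, the safe moves at $p(i)$ depend only on $p$ and $i\bmod L$. If all
these configurations of $C$ have a safe move, then these moves, with their
original counter updates, form an OC-MDP $\A_C$ without boundary. Its states are
the pairs $(p,i\bmod L)$ with $p(i)\in C$ and $i>L$.

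Start with the set $C$ of all configurations and, while possible, do one of the
following.
\begin{enumerate}
\item[(a)] Delete the class of a configuration of $C$ that has counter at most
  $2L$ and no safe path to the target.
\item[(b)] If (a) does not apply, so that $\A_C$ is defined, delete the class of
  some $p(i)\in C$ with $i>L$ such that $(p,i\bmod L)$ has $\CN$-value below $1$
  in $\A_C$.
\end{enumerate}
There are at most $2L|Q|$ deletions, and Theorem~\ref{thm:main} decides~(b).

Test~(a) is a finite graph search, because a shortest safe path from counter at
most $2L$ to the target stays below $K=(|Q|^2+2)L$. This is the usual
hill-cutting argument~\cite{VP}. Suppose that the path has counter $K$ at some
position. For $2L\le j\le K$, take the segment from the last visit to counter
$j$ up to that position to the first such visit from that position on. The
counter is at least $j$ on this segment. Among these $|Q|^2L+1$ levels, two
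levels $j<j'$ are congruent modulo $L$ and have segments with the same first
state and the same last state. Replacing the segment of $j$ by that of $j'$,
lowered by $j'-j$, gives a shorter safe path, a contradiction.

\paragraph{The final set satisfies $C\subseteq R$.}
Let $\Pi$ be the finite set of configurations of $C$ that have a safe path to
the target staying below $K$. It includes all configurations of $C$ with counter
at most $2L$. At a non-target configuration of $\Pi$, play the first move of a
shortest such path. On $C\setminus\Pi$, play the $\CN$-optimal selector of
$\A_C$. Elsewhere play fixed moves. From counter $K$ on, the choice at $p(i)$
depends only on $p$ and $i\bmod L$, so this strategy is counter-regular.

A run from $C$ stays in $C$ until it hits the target. From $C\setminus\Pi$ it
almost surely enters $\Pi$, since otherwise the selector would drive the counter
below $2L$. From $\Pi$ it hits the target within $|\Pi|$ steps with probability
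bounded away from $0$. So it hits the target almost surely.

\paragraph{If $R$ is $L$-periodic, then $R\subseteq C$ throughout.}
Assume that $R\subseteq C$ before a deletion. Until it hits the target, an
almost surely winning strategy stays in $R$, and so uses only safe moves. Hence
(a) applies to no configuration of $R$. Now let $p(i)\in R$ with $i>L$. For
every $k$, a winning strategy from $p(i+kL)\in R$ almost surely descends to
counter $L$ by safe moves. So in $\A_C$ the counter can almost surely be lowered
by $kL$ from $(p,i\bmod L)$. By~(\ref{eq:sandwich}) this state has $\CN$-value
$1$, and (b) does not apply to $p(i)$ either. As $R$ is a union of classes, the
deleted class is disjoint from $R$.
\qed

\end{document}
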